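\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Finite-time escape for geodesic flows of Vlasov moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gibbons, Holm and Tronci found singular solutions of the geodesic equations for the Vlasov moments. They asked whether these emerge from smooth confined data, as peakons do in the Camassa--Holm equation. We answer this question on the line for a class of $H^1$ metrics involving a moment of order two or more. The class includes every finite nonnegative combination of even moments, and the equally weighted metric on $A_0,\dots,A_N$ for even $N$. For positive momenta it includes every finite nonnegative combination of moments of positive order. The singular solutions do not emerge. Instead, \emph{every} nonzero, nonnegative, smooth, compactly supported distribution blows up in finite time: an edge of its support reaches spatial infinity with unbounded momentum. The singular solutions themselves keep bounded momenta and velocities. The proof rests on an interaction functional in which energy is divided by the momentum lying ahead of it.
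\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The geodesic Vlasov equation.}
Let $f(q,p,t)\ge0$ be a distribution on the phase plane, with $p$-moments $A_n=\int p^nf\,dp$. A Hamiltonian quadratic in the $A_n$ generates a geodesic flow, called EPSymp in \cite{GHT}. The main theorem of that paper is that the flow has singular solutions, which on the line take the form
\begin{equation}\label{sing}
A_n(q,t)=\sum_j w_jP_j(t)^n\,\delta(q-Q_j(t)),\qquad n=0,1,\dots
\end{equation}
Here we allow constant weights $w_j>0$, as in \cite{HT}. If the Hamiltonian is the squared $H^{-1}$ norm of $A_1$, then $A_1$ obeys the Camassa--Holm (CH) equation and (\ref{sing}) gives its peakons \cite{CH}.

\paragraph{Emergence of singular solutions.}
Peakons matter because they describe the fate of general solutions. CH solutions with momentum of one sign are global \cite{CE}, and Eckhardt and Teschl \cite{ET} proved that they split into a train of peakons as $t\to\infty$, as McKean had anticipated. The first open question in \cite{GHT} is whether (\ref{sing}) plays the same role for EPSymp. Later work identified (\ref{sing}) with the Klimontovich solutions and found further integrable closures \cite{GHT2,Tr,HT}. Emergence was also observed numerically in a closure for $A_0$ and $A_1$ \cite{HOT}. Once a higher moment enters the metric, particles at the same position move at different speeds and the hierarchy no longer closes. We know of no earlier theorem on the fate of general smooth data for $H^1$ metrics of this kind.

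\paragraph{Summary.}
We treat diagonal metrics built from the CH kernel $e^{-|q|}$ whose highest moment has order $N\ge2$, under either of the sign conditions (a), (b) of Section \ref{sec:metric}. An elementary argument from Liouville's theorem prevents the moments below $A_N$ from concentrating. This leaves room for a train of peaks in $A_N$ at large times, which is what happens when $N=1$. Our main result is that for $N\ge2$ no smooth confined solution survives for all time. Its leading particles run off to infinity in finite time, however small the data and however close they are to (\ref{sing}). For a metric on a single moment and positive momenta, we also bound the lifespan uniformly over all smoothings of a given singular solution.

\medskip\noindent
The sections are arranged as follows.
\begin{description}
\item Section \ref{sec:dyn} sets up the equations and derives estimates for the moments, the characteristics and the edge of the support.
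\item Section \ref{sec:int} introduces the interaction functional and obtains a Riccati inequality for it.
\item Section \ref{sec:blow} proves blow-up, first for a single moment and then for the whole class.
\item Section \ref{sec:disc} compares smooth and singular solutions, gives examples and lists what remains open.
\end{description}

\section{Geodesic moment dynamics}\label{sec:dyn}

\subsection{Diagonal $H^1$ metrics}\label{sec:metric}
Fix $N\ge2$ and constants $c_0,\dots,c_N\ge0$ with $c_N>0$. By rescaling time we take $c_N=\nu:=1/N$. Put
\[
G(q)=e^{-|q|},\qquad \beta_n=G*A_n,\qquad \kappa(z)=\sum_{n=0}^Nc_nz^n,\qquad
H=\frac12\sum_{n=0}^Nc_n\int A_n\beta_n\,dq .
\]
In the notation of \cite{GHT} the metric is $G_{ns}=c_n\delta_{ns}G$. The geodesic Vlasov equation is
\begin{equation}\label{vlasov}
f_t+h_pf_q-h_qf_p=0,\qquad
h=\sum_nc_np^n\beta_n(q)=\iint G(q-q')\kappa(pp')f(q',p')\,dq'dp' .
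\end{equation}
Throughout, $0\le f_0\in C_c^\infty(\mathbb R^2)$, $f_0\not\equiv0$, and one of the following holds.
\begin{itemize}
\item[(a)] $N$ is even, $\kappa$ is convex on $\mathbb R$, and $\kappa(z)>0$ for $z\ne0$. Nothing more is asked of $f_0$.
\item[(b)] $c_0=0$ and $f_0$ is supported in $\{p>0\}$.
\end{itemize}
In case (b) the half-plane $p>0$ is invariant. Case (a) is preserved by the reflection $(q,p)\mapsto(-q,-p)$. In both cases, for the values $z=pp'$ that occur,
\begin{equation}\label{kappa}
z^N=|z|^N,\qquad \kappa(z)\ge0,\qquad |z\kappa'(z)|\le B\kappa(z)
\end{equation}
with a constant $B$. Moreover, the velocity $h_p$ is strictly increasing in $p$ (for $p>0$ in case (b)), being a nonconstant nondecreasing polynomial. A \emph{particle} means a solution of $\dot q=h_p$, $\dot p=-h_q$ that starts in the support of $f_0$. Positive constants $c,C$ may depend on the metric and on $f_0$ unless we say otherwise.

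Local existence follows the usual scheme for Vlasov--Poisson \cite{Gla}. On a bounded part of phase space, the $C^0$ norm of $(h_p,-h_q)$ is controlled by $\|f\|_{L^1}$. Since $\beta_n''=\beta_n-2A_n$, its $C^{k+1}$ norm is controlled by $\|f\|_{C^k}$. Iterate the linear transport problem. The iterates $f^j$ have the $L^1$ and $L^\infty$ norms of $f_0$, so their supports stay in a fixed ball for a time depending only on the mass and the initial support. On that interval Gronwall's inequality bounds them in each $C^k$, by induction on $k$, and $\|f^{j+1}-f^j\|_\infty\le C\int_0^t\|f^j-f^{j-1}\|_\infty$. Hence there is a unique smooth compactly supported solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, its support does not stay bounded.

\subsection{Bounds and monotonicity for the moments}
Write $\beta=\beta_N$, and split each field into the parts generated on the left and on the right:
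\[
\beta_n^-(x)=\int_{-\infty}^xe^{y-x}A_n\,dy,\qquad \beta_n^+(x)=\int_x^\infty e^{x-y}A_n\,dy,\qquad \beta_n'=\beta_n^+-\beta_n^- .
\]
The mass, $\|f\|_\infty$ and $H$ are conserved. Since $\int A_n\beta_n=\frac12\int(\beta_n^2+\beta_n'^2)$, we have
\[
\beta_0\le C,\qquad |\beta'|\le\beta\le C,\qquad \int_x^{x+1}A_N\le e\beta(x)\le C .
\]
For $n<N$ and $r>0$ one has $|A_n|\le2\|f\|_\infty r^{n+1}+r^{n-N}A_N$, so $|A_n|\le CA_N^{(n+1)/(N+1)}$. H\"older's inequality then gives, uniformly in time,
\begin{equation}\label{liouville}
\int_x^{x+d}|A_n|\,dq\le Cd^{(N-n)/(N+1)},\qquad n<N,\quad 0<d\le1 .
\end{equation}

We shall use weighted momenta in the manner of Kato \cite{Ka}. Let $\phi$ be increasing with $\phi'''\le\phi'$, and let $\phi$ and its derivatives be $O(e^{|x|})$. Then $\frac d{dt}\int\phi A_1=\sum c_n\int A_n(n\phi'\beta_n-\phi\beta_n')$. Substituting $2A_n=\beta_n-\beta_n''$ turns the $n$th integral into
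\[
\frac12\int\Big[\big((n+\tfrac12)\phi'-\tfrac n2\phi'''\big)\beta_n^2+(n-\tfrac12)\phi'\beta_n'^2\Big].
\]
We use this for $n\ge1$ and symmetrize the term $n=0$, obtaining
\begin{equation}\label{virial}
\frac d{dt}\int\phi A_1\ge\frac14\sum_{n\ge1}c_n\int\phi'(\beta_n^2+\beta_n'^2)
+c_0\iint_{x<y}(\phi(y)-\phi(x))e^{x-y}A_0(x)A_0(y)\ge0 .
\end{equation}

\subsection{Estimates along characteristics}
Define, for $|\lambda|\le1$,
\[
I=\int e^xA_N\,dx,\qquad \bar I=\int e^x(A_0+A_N)\,dx,\qquad
J_\lambda(t)=1+\int_0^t\sup_xe^{\lambda x}\beta(x,s)\,ds,\qquad J=J_1 .
\]
Since $\sup_xe^x\beta=I$, we have $\dot J=I$. We abbreviate $v=p^{N-1}$.

The top-order term of $h$ contributes $v\beta$ to $\dot q$ and $v(\beta^--\beta^+)$ to $N\dot p/p$. For the other terms we use $|z|^n\le\eps z^N+C_\eps$. Thus, at every point with $p>0$ and for every $\eps>0$,
\begin{equation}\label{young}
|\dot q-v\beta|+|N\dot p/p-v(\beta^--\beta^+)|\le\eps v\beta+C_\eps/p .
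\end{equation}
Applying this with a smaller $\eps$ gives
\begin{align}
(1+\eps)\dot q\pm N\dot p/p&\ge2v\beta^\mp-C_\eps/p,\label{pm}\\
\frac d{dt}\frac{e^q}v&\le(\nu+\eps)I+2e^q\beta^++\frac{C_\eps}p\,\frac{e^q}v .\label{ratio}
\end{align}

Next we relate a particle's momentum to its position. Fix $t$ and put $\pi(s)=1+t+|p(s)|$ for $s\le t$. From $\pi^n|p'|^n\le1+\pi^Np'^N$ we get $|\dot q|+|\dot p|/\pi\le C/\pi+C\pi^{N-1}\beta$. Hence $r=e^{\lambda q}\pi^{1-N}$ satisfies $\dot r\le Cr/(1+t)+Ce^{\lambda q}\beta$, and
\begin{equation}\label{lower}
e^{\lambda q(t)}\le C(1+t+|p(t)|)^{N-1}J_\lambda(t).
\end{equation}
For a bound in the other direction, suppose $p(t)>1+t$. Let $s$ be the last earlier time at which $p(s)=1+t$, or $s=0$ if there is none. Integrating (\ref{pm}) with the lower sign over $[s,t]$ gives
\begin{equation}\label{upper}
p(t)^N\le C_\eps(1+t)^Ne^{(1+\eps)(q(t)-q(s))},\qquad |p(s)|\le C(1+t).
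\end{equation}

\subsection{The edge of the support}
Let $X(t)$ be the largest $q$ in the support, and let $P(t)$ be the least momentum of a particle at $X(t)$. The right endpoint of the support also plays a central part in Molinet's rigidity theorem for CH \cite{Mo}. Here we must allow for overtaking.

The function $X$ is locally Lipschitz, and $\dot X=h_p(X,P)$ wherever it is differentiable. Consider the particle at $(X,P)$ at time $t$, and the particle at $(X,P)$ at time $t+\tau$. At the first time in $[t,t+\tau]$ when their positions agree, the second has at least the momentum of the first. If that time is $t$, this is the definition of $P$. Otherwise it holds because $h_p$ is strictly increasing.

Follow the first particle up to that time and the second one afterwards. The resulting path has one upward jump in $p$ and stays within $O(\tau)$ of the edge. The mass ahead of it is $O(\tau)$, so $\dot p=h+O(\tau)$ along it, locally uniformly in $t$. Also $h\ge0$ and $|p\dot q|\le Bh$, by (\ref{kappa}). If $c_0>0$ we are in case (a), so $\inf\kappa>0$ and $h\ge c\beta_0$. Summing over a partition whose mesh tends to zero proves the first two assertions below.

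\begin{theorem}[Motion of the edge]\label{thm:edge}
The function $P$ is nondecreasing, and $P(t)-P(0)\ge c\int_0^t\beta_0(X)\,ds$ if $c_0>0$. Once $P>0$, the function $B\log P-X$ is nondecreasing. If $T_*<\infty$ then, possibly after reflection in case (a), $X(t)\to\infty$ and $P(t)\to\infty$ as $t\uparrow T_*$.
\end{theorem}

For the last assertion, (\ref{upper}) and its mirror image show that bounded positions imply bounded momenta on $[0,T_*)$. So the positions are unbounded. In case (b) all particles move to the right, so in either case we may assume $\sup X=\infty$. While $P\le0$ we have $\dot X\le h_p(X,0)=c_1\beta_1(X)\le C$. Hence $P$ becomes positive and then tends to infinity. By (\ref{young}), eventually $\dot X\ge-C$, so $X\to\infty$.

\section{An interaction functional}\label{sec:int}

\subsection{Definition and rate of change}
The functional below is in the tradition of the interaction potentials of Glimm \cite{Gli} and Bony \cite{Bo}. Its weight is chosen so that each group of particles contributes its energy divided by its momentum. This ratio is a speed, and it can be large even for a very light group.

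Let $a(t)$ be a $C^1$ curve on some time interval, and suppose that
\begin{equation}\label{inflow}
p>0\quad\text{and}\quad\dot q\ge\dot a\qquad\text{for all particles with }q\ge a(t).
\end{equation}
Fix $\eta>0$. For $x\ge a$ put $M(x)=\int_x^\infty A_1$ and $m=M+\eta$, and set $m(x)=m(a)$ for $x<a$. Define
\[
F=\iint_{a<x<y}\frac{e^{x-y}A_N(x)A_N(y)}{m(x)+m(y)}\,dx\,dy,\qquad
\cQ=\int_a^\infty\frac{\beta^-(\beta^+)^2A_N}{m^2}\,dx .
\]
The lower-order terms will be measured by
\[
\cE=\bar I\,\sup\sum_{n<N}c_np^{n-1}e^{-q},
\]
where the supremum is over particles with $q\ge a$, and is zero if there are none. Since $|\beta_n^-|+|\beta_n^+|\le e^{-q}\bar I$, these particles satisfy
\begin{equation}\label{rates}
\frac d{dt}\log(e^{\pm q}p^N)=\pm2v\beta^\mp+O(\cE).
\end{equation}
All constants in this section depend only on $N$.

The forces between particles to the right of a given point cancel in pairs. Therefore, along a particle,
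\[
\frac d{dt}M(q)=\int p'\big(h_p(q,p')-h_p(q,p)\big)f(q,p')\,dp'+\sum_nc_n\beta_n^-\beta_n^+ .
\]
Integrated against $p^Nf(q,p)\,dp$, the first term becomes
\[
-\frac12\iint pp'(p^{N-1}-p'^{N-1})\big(h_p(q,p)-h_p(q,p')\big)f(q,p)f(q,p')\,dp\,dp'\le0 .
\]
The second term is at most $\nu\beta^-\beta^++\cE M$, because $|\beta_n^-\beta_n^+|(x)\le\bar I\iint_{q>x}e^{-q}p^nf$.

Now differentiate $F$ as an integral over pairs of particles. By (\ref{inflow}), crossings of $a$ can only increase it. The terms $\pm2v\beta^\mp$ in (\ref{rates}) contribute at least $2\cD$, where
\begin{gather*}
\cD=\iiint_{x_1<x<x_4,\ x>a}e^{x_1-x_4}D\,A_N(x_1)A_{2N-1}(x)A_N(x_4),\\
D=\frac1{m(x)+m(x_4)}-\frac1{m(x)+m(x_1)}\ge0 .
\end{gather*}
Apart from an error $\cE F$, the change in the denominator costs at most
\[
\nu\iint_{a<x<y}\frac{(\beta^-\beta^+)(x)+(\beta^-\beta^+)(y)}{(m(x)+m(y))^2}\,e^{x-y}A_N(x)A_N(y).
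\]
Expand $\beta^\pm$ and order the four points as $x_1<x_2<x_3<x_4$. Then $x_2>a$, and the exponential factor is $e^{x_1+x_2-x_3-x_4}\le e^{x_1-x_4}$. In the first summand $(x,y)$ is $(x_2,x_3)$ or $(x_2,x_4)$. In the second it is $(x_2,x_3)$ or $(x_1,x_3)$. With $m_i=m(x_i)$ and $k_{ij}=(m_i+m_j)^{-2}$, we obtain
\begin{equation}\label{Fdot}
\dot F\ge2\cD-\nu\int_{x_1<\dots<x_4,\ x_2>a}e^{x_1-x_4}(2k_{23}+k_{24}+k_{13})\prod_{i=1}^4A_N(x_i)\,dx_i-C\cE F .
\end{equation}

\subsection{Comparison of gain and loss}
We estimate the loss by a Schur test. Since $A_N^2\le A_1A_{2N-1}$ to the right of $a$,
\begin{equation}\label{cs}
2A_N(x_2)A_N(x_3)\le A_{2N-1}(x_2)A_1(x_3)+A_1(x_2)A_{2N-1}(x_3).
\end{equation}
Fix $x_1$ and $x_4$. In each term let $x$ be the point carrying $A_{2N-1}$, and put $s=m(x)$. Integrate over the other point using the variable $r=m$, for which $|dr|=A_1\,dx$. The resulting coefficient of $\frac12A_{2N-1}(x)$ is
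\begin{align*}
&\int_{m_4}^{m_1}\frac{2\,dr}{(s+r)^2}
+\int_{m_4}^s\Big[\frac1{(s+m_4)^2}+\frac1{(m_1+r)^2}\Big]dr
+\int_s^{m_1}\Big[\frac1{(r+m_4)^2}+\frac1{(m_1+s)^2}\Big]dr\\
&\qquad=3D+\frac{s-m_4}{(s+m_4)^2}+\frac{m_1-s}{(s+m_1)^2}\le5D .
\end{align*}
The last step uses
\[
2D=\frac{s-m_4}{s(s+m_4)}+\frac{m_1-s}{s(s+m_1)} .
\]
So the loss in (\ref{Fdot}) is at most $\frac52\nu\cD$. For $N\ge2$ this is smaller than the gain, and
\[
\dot F\ge\tfrac34\cD-C\cE F .
\]

Put $U(x)=e^x\beta^-=\int_{-\infty}^xe^yA_N$ and $S(x)=e^{-x}\beta^+=\int_x^\infty e^{-y}A_N$, so that $\cQ=\int_a^\infty(S/m)^2U\,dU$. Apply (\ref{cs}) to the kernel $k_{23}$ alone. Since $k_{23}\ge1/(4m_2^2)$ and $\int_x^\infty SA_N\ge\frac12e^xS(x)^2$, this gives
\[
\cD\ge2\iint_{a<x_2<x_3}k_{23}\,U(x_2)A_N(x_2)A_N(x_3)S(x_3)\ge\tfrac14\cQ .
\]

\subsection{Two lower bounds for the production term}
Divide $(a,X)$ into the intervals $\{i\le x<i+1,\ 2^{-k}\le m<2^{1-k}\}$, with $i,k\in\mathbb Z$. Both indices are nondecreasing in $x$. Hence at most $CK$ of the intervals are nonempty, where
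\[
K=1+(X-a)_++\log(m(a)/\eta).
\]
Let $\mu_{ik}$ be the integral of $A_N$ over one interval, and put $b_{ik}=2^{k/2}\mu_{ik}$. By Young's convolution inequality on $\mathbb Z^2$,
\[
F\le\sum_{i\le i',\ k\le k'}e^{1-(i'-i)}2^{-(k'-k)/2}b_{ik}b_{i'k'}\le C\sum b_{ik}^2 .
\]
At a point that splits $\mu_{ik}$ into a left part $u$ and a right part $\mu_{ik}-u$, we have $\beta^-\ge u/e$ and $\beta^+\ge(\mu_{ik}-u)/e$. Integrating in $u$ gives $\cQ\ge c\sum b_{ik}^4$. This step uses the absence of atoms in $A_N$. The Cauchy--Schwarz inequality now yields $F^2\le CK\cQ$.

For the second bound, suppose that $v\ge e^q/\rho$ wherever $f>0$ to the right of some $x_0\ge a$. Then $M\le\rho S$ there, so $S/m\ge1/(2\rho)$ at the points where also $\rho S\ge\eta$. The set where $\rho S<\eta$ has $dU$-measure at most $\eta e^{2X}/\rho$. Finally, with $I^>=\int_{x_0}^\infty e^xA_N$, we have $U\le I$ and $\int_{x_0}^\infty U\,dU\ge\frac12II^>$.

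We collect these calculations in one statement.

\begin{theorem}[Interaction inequality]\label{thm:int}
Under (\ref{inflow}),
\begin{equation}\label{riccati}
\dot F\ge\tfrac3{16}\cQ-C\cE F,\qquad \cQ\ge cF^2/K .
\end{equation}
If in addition $x_0\ge a$ and $p^{N-1}\ge e^q/\rho$ wherever $q>x_0$ and $f>0$, then
\begin{equation}\label{source}
\cQ\ge\frac I{8\rho^2}\Big(I^>-\frac{2\eta e^{2X}}\rho\Big).
\end{equation}
\end{theorem}

\section{Blow-up for quadratic Hamiltonians}\label{sec:blow}

\subsection{Metrics on a single moment}
The mechanism is easiest to see when there are no lower-order terms, and the result is then quantitative.

\begin{theorem}[Uniform lifespan]\label{thm:pure}
Let $\kappa(z)=z^N/N$ with $N\ge2$. Suppose that $f_0$ has mass $w$ and is supported in $\{|q|\le L,\ p_1\le p\le p_2\}$, where $p_1>0$. Then
\[
T_*\le\frac{C(N,L,p_2/p_1)}{w\,p_1^{2N-1}} .
\]
\end{theorem}

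Rescaling $f$, $p$ and $t$ reduces the proof to $w=p_1=1$. In this subsection constants depend only on $N$, $L$ and $p_2$. Here $\cE=0$, so by (\ref{rates}) $e^qp^N$ is nondecreasing and $e^{-q}p^N$ is nonincreasing along particles. Consequently
\[
I\ge e^{-L},\qquad p\le Ce^{\nu q},\qquad 0\le\frac d{dt}e^{\nu q}\le CI,\qquad
\frac d{dt}\frac{e^q}v=e^q\big(\nu\beta^-+(2-\nu)\beta^+\big)\le2I .
\]
Thus $e^X\le CJ^N$, and $v\ge e^q/\rho$ with $\rho=CJ$. It also follows that $J\to\infty$ as $t\uparrow T_*$, whether or not $T_*$ is finite.

For $R\ge1$ let $T(R)$ be the time at which $\log J=R$. Apply Theorem \ref{thm:int} on $[0,T(2R)]$ with $a=x_0=-L-1$ and $\eta=e^{-C'R}$. For $C'$ large, (\ref{source}) gives $\cQ\ge c(\dot J/J)^2$. By Cauchy--Schwarz,
\[
F(T(R))\ge cR^2/T(R).
\]
Since $K\le CR$, we also have $\dot F\ge cF^2/R$. As $F$ is finite up to time $T(2R)$,
\[
T(2R)-T(R)\le\frac{CR}{F(T(R))}\le\frac CR\,T(R).
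\]
Finally $T(1)\le C$, and so $T_*\le T(1)\prod_{k\ge0}(1+C2^{-k})\le C$. \hfill$\square$

\subsection{General metrics}

\begin{theorem}[Finite-time escape for geodesic flows of Vlasov $p$-moments]\label{thm:main}
Let $N\ge2$ and $0\le f_0\in C_c^\infty(\mathbb R^2)$, $f_0\not\equiv0$, and assume {\rm(a)} or {\rm(b)}. Then the solution of (\ref{vlasov}) has finite lifespan $T_*$. Possibly after the reflection $(q,p)\mapsto(-q,-p)$ in case {\rm(a)},
\[
X(t)\to+\infty\quad\text{and}\quad P(t)\to+\infty\qquad\text{as }t\uparrow T_* .
\]
\end{theorem}

By Theorem \ref{thm:edge} it suffices to show that $T_*<\infty$. We suppose that $T_*=\infty$. We shall find a region near one edge where the momenta are so large that $\cE$ is negligible, and repeat the preceding argument there.

We use small parameters $0<\eps\ll\delta\ll1$ that depend only on $N$. In this subsection the constants implied by $O(\cdot)$ also depend only on $N$.

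\paragraph{Active sides.}
Call the right side \emph{active} if $\int e^qA_1>0$ at some time, and the left side active if $\int e^{-q}A_1<0$ at some time. In case (b) only the right side is active. In general, (\ref{virial}) and (\ref{liouville}) give, for $0<d\le1$,
\[
\frac d{dt}\int A_1\sinh q\ge d\,\Big(H-c_0\iint_{0<y-x<d}A_0(x)A_0(y)\Big)\ge d\,(H-Cd^{2/3}).
\]
This is a positive constant for small $d$, so at least one side is active. We claim that, for large $t$,
\begin{equation}\label{growth}
\log J_{\pm1}(t)\ge c\sqrt t\ \ \text{on an active side},\qquad
J_{\pm1/2}(t)\le C\sqrt t\ \ \text{on an inactive side},
\end{equation}
with the upper sign for the right side. The two sides are treated in the same way, so we consider the right.

If it is inactive, (\ref{virial}) with $\phi=e^x$ gives $\int_0^\infty\!\int e^x\beta^2\,dx\,dt<\infty$. Since $|\beta'|\le\beta$, we have $\sup_xe^x\beta^2\le C\int e^x\beta^2$, and the claim follows by Cauchy--Schwarz.

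If it is active, put $\varphi=\log(1+e^{x-x_*})$ and $\psi=\varphi'$. Both weights are allowed in (\ref{virial}). For large $x_*$ we have $\int\psi A_1>0$ at some time $t_0$, and hence $\int\psi A_1\ge c$ from then on. For increasing $g\ge0$, H\"older's inequality and $G*g^N\ge g^N$ give
\begin{equation}\label{holder}
\Big|\int gA_1\Big|^N\le C\int g^NA_N\le C\int g^N\beta .
\end{equation}
In particular $\mu:=\int\psi\beta\ge c$ after $t_0$.

Fix $t$ and put $\ell=\log J(t)+C_0$ with $C_0$ large. Outside a set of measure at most one, the times $s\in[t_0,t]$ satisfy $I(s)\le J(t)$, and thus $\beta\le e^{\ell-C_0-x}$. At such times the half-line $x>\ell$ carries at most half of $\mu$. Hence
\[
\mu^2\le C\ell\int\psi\beta^2,\qquad \int\varphi^N\beta\le C\ell^N\mu .
\]
By (\ref{virial}) and (\ref{holder}), $V=\int\varphi A_1$ then satisfies $\dot V\ge c\mu^2/\ell\ge c(1+V^2/\ell^2)/\ell$. At all other times $\dot V\ge0$. Since $\arctan(V/\ell)$ is bounded, $t-t_0-1\le C\ell^2$. This proves (\ref{growth}).

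\paragraph{Momentum at an active edge.}
Suppose the right side is active. We have $I=e^X\beta(X)\le Ce^X$, so (\ref{growth}) implies $\max_{s\le t}X(s)\ge c\sqrt t$ for large $t$.

Assume that $P\le0$ for all time. Then we are in case (a), and $\dot X\le c_1\beta_1(X)$. If $c_0=0$, positivity of $\kappa$ forces $c_1=0$, and $X$ is bounded above. If $c_0>0$, Theorem \ref{thm:edge} gives $\int_0^\infty\beta_0(X)\,dt<\infty$. As $\beta_1^2\le\beta_0\beta_2\le C\beta_0$, we get $X\le o(\sqrt t)$. Both alternatives are impossible.

So $P$ becomes positive, and Theorem \ref{thm:edge} gives $J(t)\le CtP(t)^B$ for large $t$. By (\ref{growth}) there is $\alpha\in(0,\frac12]$ such that
\begin{equation}\label{ignite}
P(t)\ge J(t)^\alpha\qquad\text{for large }t .
\end{equation}

\paragraph{A family of barriers.}
Still assuming that the right side is active, fix a large time $t_1$. By compactness there is $\xi_0\in(X(t_1)-\log2,X(t_1))$ such that all particles with $q\ge\xi_0$ at time $t_1$ have $p\ge P(t_1)/2$. Put $\rho_1=e^{X(t_1)}(P(t_1)/2)^{1-N}$. By (\ref{lower}), (\ref{growth}) and (\ref{ignite}), $\rho_1\le CJ(t_1)$ with $C$ independent of $t_1$.

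For each $\xi\ge\xi_0$ solve
\begin{equation}\label{barrier}
\dot x_0=h_p(x_0,p_0),\qquad \dot\rho=(\nu+\eps)I+2I^>+\rho/t^2,\qquad (x_0,\rho)(t_1)=(\xi,\rho_1),
\end{equation}
where $p_0=(e^{x_0}/\rho)^{1/(N-1)}$ and $I^>=\int_{x_0}^\infty e^xA_N$. Since $|\dot x_0|\le C+C\bar I/\rho_1$, the solution is global and depends continuously on $\xi$. Write $\Delta$ for the increment since $t_1$. The equation for $\rho$ gives
\begin{equation}\label{rho}
\Delta\log\rho\ge\Delta\log J-C,\qquad \rho\le CJ,
\end{equation}
with $C$ independent of $t_1$ and $\xi$. We measure the self-interaction beyond the barrier by
\[
\Gamma(t)=\int_{t_1}^t\frac{I^>}\rho\,ds .
\]
From (\ref{barrier}),
\begin{equation}\label{drive}
\frac{I-I^>}\rho\ge(N-O(\eps))\frac{\dot\rho}\rho-O(1)\,(\dot\Gamma+t^{-2}).
\end{equation}

We claim that the following hold, if $t_1$ is large enough, on every interval starting at $t_1$ on which
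\begin{equation}\label{valid}
\Gamma\le1+2\eps\,\Delta\log J .
\end{equation}
\begin{enumerate}
\item[(i)] $p_0>t^3$, and $p\ge(e^q/\rho)^{1/(N-1)}$ wherever $q\ge x_0$ and $f>0$.
\item[(ii)] Mass crosses $x_0$ only from left to right.
\item[(iii)] $x_0\ge\xi_0+(N-O(\eps))\Delta\log J-C$.
\end{enumerate}

Initially $p_0\ge J(t_1)^\alpha/4>t_1^3$. As long as $p_0\ge t^3$, we have $C_\eps/p\le t^{-2}$ for $p\ge p_0$. Consider the region $\{q>x_0,\ p<(e^q/\rho)^{1/(N-1)}\}$, which has no mass at time $t_1$. No mass enters through its vertical side, where $h_p\le\dot x_0$. None enters through its curved side, by (\ref{ratio}), (\ref{barrier}) and $e^q\beta^+\le I^>$. So $f$ vanishes in this region. This gives the second part of (i), and (ii) follows because $h_p$ is increasing.

Next, (\ref{young}) gives $\dot x_0\ge(1-\eps)(I-I^>)/\rho-t^{-2}$. With (\ref{rho})--(\ref{valid}) this yields $\Delta x_0\ge(N-O(\eps))\Delta\log\rho-C$. We obtain (iii), and also $\Delta\log p_0\ge\frac12\Delta\log J-C$. Hence $p_0\ge cJ^\alpha$ with $c$ independent of $t_1$. By (\ref{growth}) this exceeds $t^3$ if $t_1$ is large, and the claim follows by continuity. From now on $t_1$ is fixed, and constants may depend on it but not on $\xi$. In particular $cJ\le\rho\le CJ$.

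For every sufficiently large $t_2$ we can choose $\xi$ so that
\begin{equation}\label{tune}
\Gamma(t_2)=1 .
\end{equation}
Indeed, for large $\xi$ the barrier stays ahead of the support until $t_2$, and $\Gamma(t_2)=0$. For $\xi=\xi_0$, the mass $W$ initially beyond the barrier is positive. As long as $\Gamma\le1$, (i) and (ii) give $\dot\Gamma\ge Wp_0^{2N-1}\ge W$. So $\Gamma(t_2)>1$ when $t_2>t_1+1/W$, and (\ref{tune}) follows from the intermediate value theorem.

\paragraph{A region where the top moment dominates.}
Let $T(R)$ now be the time at which the largest of the functions $J_{\pm1}$ belonging to active sides equals $e^R$. Since the solution is global, $T(R)\to\infty$. By (\ref{growth}), $T(R)\le CR^2$. Take $R$ large, and put
\[
T=T(R),\qquad T'=T((1+\delta)R).
\]
After reflection if necessary, the right side is active and $J(T)=e^R$. The side may depend on $R$, and we use constants valid for each active side. The following estimates hold on $[0,T']$, where $J\le e^{(1+\delta)R}$ and powers of $t$ are absorbed by $e^{\delta R}$.

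Applying (\ref{lower}) to the particles with $|p|\le1$ gives $\bar I\le2I+C(1+t)^{N-1}J$. Hence
\begin{equation}\label{Ibar}
\int_0^{T'}\bar I\,dt\le e^{(1+2\delta)R}.
\end{equation}
Every particle with $|p|\le C(1+T')$ lies in $q\ge-(1+2\delta)R$. This follows from (\ref{lower}) with $\lambda=-1$ if the left side is active, and from (\ref{lower}) with $\lambda=-\frac12$ and (\ref{growth}) if it is not. So (\ref{upper}) gives
\begin{equation}\label{pmax}
(1+p_+)^N\le e^{(1+\eps)q+(1+O(\delta))R}\qquad\text{for particles with }q\ge0 ,
\end{equation}
where $p_+=\max(p,0)$. Also
\begin{equation}\label{speed}
\dot q\le h_p(q,p_+)\le C(1+p_+)^{N-1}e^{-q}\bar I .
\end{equation}
Together these imply $\frac d{dt}e^{\nu q/2}\le e^{O(1)R}\bar I$ for $q\ge0$. Therefore $X\le O(1)R$, and (\ref{pmax}) becomes $1+p_+\le e^{\nu(q+R)+O(\delta)R}$.

Put $a_0=N(1-2\delta)R$. By (\ref{lower}), particles with $q\ge a_0-1$ have $|p|\ge e^{R/2}$, so their momentum cannot change sign there. By (\ref{Ibar}) and (\ref{speed}), a particle with $p<0$ advances by less than one unit in that region. Hence all particles with $q\ge a_0$ have $p\ge e^{R/2}$. By (\ref{young}) they satisfy $\dot q\ge-t^{-2}$, so (\ref{inflow}) holds on $[1,T']$ for $a(t)=a_0+1/t$.

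For these particles
\[
p^{N-2}e^{-q}\le e^{-2\nu a_0+(1-2\nu)R+O(\delta)R}=e^{-(1+2\nu)R+O(\delta)R}.
\]
Choose $\eta=e^{-C'R}$ so that $\eta e^{2X}\le1$. Then, using (\ref{Ibar}),
\begin{equation}\label{small}
\int_1^{T'}\cE\,dt\le e^{-2\nu R+O(\delta)R}\le1,\qquad K\le CR .
\end{equation}

\paragraph{Growth of the functional.}
Define $t_2<T$ by $J(t_2)=e^{(1-\delta)R}$, and choose a barrier satisfying (\ref{tune}). Let $t_3$ be the first time in $[t_2,T]$ at which $\Gamma=\eps R$, or $t_3=T$ if there is none. Then (\ref{valid}) holds on $[t_1,t_3]$. By (iii) and $\eps\ll\delta$, we have $x_0\ge a$ on $[t_2,t_3]$. We claim that
\begin{equation}\label{gain}
\int_{t_2}^{t_3}\frac I\rho\,\dot\Gamma\,dt\ge\frac{cR^2}T .
\end{equation}
If $\Gamma(t_3)=\eps R$, this follows from $I/\rho\ge\dot\Gamma$ and Cauchy--Schwarz.

Otherwise $t_3=T$ and $\Gamma\le\eps R$ throughout. Put $Z=\int_{x_0}^\infty e^{(1+\eps)x}A_N$. Since $x_0$ is bounded below and $X\le O(1)R$, we have $cI^>\le Z\le e^{O(\eps)R}I^>$. By (\ref{tune}), $Z/\rho\ge c/T$ at some time in $[t_1,t_2]$. Beyond the barrier, (i) gives $v\beta^-\ge(I-I^>)/\rho$. So from that time on, (\ref{pm}), (ii) and (\ref{drive}) imply
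\[
\frac d{dt}\log\frac Z\rho\ge2\,\frac{I-I^>}\rho-t^{-2}-\frac{\dot\rho}\rho
\ge\frac{\dot\rho}\rho-O(1)\,(\dot\Gamma+t^{-2}).
\]
Hence $\dot\Gamma\ge e^{-O(\eps)R}J/(TJ(t_2))$ on $[t_2,T]$. Since $I=\dot J$ and $\rho\le CJ$, the integral in (\ref{gain}) is at least $e^{\delta R-O(\eps)R}/T$. This proves (\ref{gain}) in the second case too.

Now $R^2/T\ge c$, while $\int_{t_2}^\infty I\rho^{-3}\,dt\le CJ(t_2)^{-2}\to0$ as $R\to\infty$. So (\ref{source}) and (\ref{gain}) give $\int_{t_2}^T\cQ\,dt\ge cR^2/T$. By (\ref{riccati}) and (\ref{small}), the function $\widetilde F=F\exp(C\int_{t_2}^t\cE)$ satisfies
\[
\widetilde F(T)\ge cR^2/T,\qquad \frac{d\widetilde F}{dt}\ge\frac{c\widetilde F^2}R\quad\text{on }[T,T'].
\]
It is finite on this interval, so $T'-T\le CT/R$. We have shown that
\[
T((1+\delta)R)\le(1+C/R)\,T(R)\qquad\text{for all large }R .
\]
Iterating along $R_k=(1+\delta)^kR_0$ shows that $T(R_k)$ is bounded. This contradicts $T(R)\to\infty$ and proves Theorem \ref{thm:main}. \hfill$\square$

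\section{Discussion}\label{sec:disc}

\subsection{Remarks about the singular solutions}
Consider a singular solution (\ref{sing}), with all $P_j>0$ in case (b). Conservation of energy gives $w_j^2P_j^{2N}\le2NH$. Its momenta and velocities are therefore uniformly bounded, and no particle escapes in finite time.

By (\ref{liouville}), no sequence of translates of a smooth solution, taken at any times, converges weakly to (\ref{sing}). By Theorem \ref{thm:main}, there is also no limit $t\to\infty$ in which $A_N$ alone could resolve into peaks. For these metrics the question of \cite{GHT} thus has a negative answer: the singular solutions form an invariant family that smooth confined solutions do not approach.

Theorem \ref{thm:pure} gives more for a single moment. Its bound does not involve $\|f_0\|_\infty$ or any derivative of $f_0$. So all sufficiently fine nonnegative mollifications of a singular solution with positive momenta blow up before one common time.

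\subsection{Connection with EPDiff}
The restriction $N\ge2$ is sharp. If $N=1$, $c_0=0$ and $p>0$ on the support, then $|\beta_1'|\le\beta_1\le C$. The support stays bounded on bounded time intervals, and the solution is global. Its first moment solves CH, the one-dimensional EPDiff equation. Thus, for $c_0=0$ and positive momenta, \emph{all} smooth confined solutions are global when $N=1$, and \emph{no} nonzero one is global when $N\ge2$. In particular, adding any positive multiple of $\int A_2\,G*A_2$ to the CH Hamiltonian destroys global existence for all these data.

\subsection{Examples of admissible metrics}
Condition (a) holds whenever only even moments appear. It also holds for the equally weighted metric on $A_0,\dots,A_N$ with $N$ even, because
\[
1+z+\dots+z^N=(N+1)\int_0^1(1-s+sz)^N\,ds
\]
is positive and convex. For $N=2$ this is the choice $\beta_s=G*A_s$, $s=0,1,2$, considered in \cite{GHT}, here with the full hierarchy rather than a truncated bracket. More generally, (a) holds for $N=2$ if $c_1^2<4c_0c_2$.

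A common length scale in $G$ can be removed by rescaling $q$. The symmetry $(t,q)\mapsto(-t,-q)$ shows that in all these cases the solution also blows up backward in time.

\subsection{Open questions}
The proof uses the ordering of the line and the factorization of $e^{x-y}$. It does not cover smoother kernels, nondiagonal metrics, infinitely many moments or higher dimensions. It also leaves open the diagonal cases outside (a) and (b), such as those in which particles with opposite momenta attract one another.

For the metrics treated here, we have not determined the rate of escape, or whether $A_N$ concentrates along the escaping edge as $t\uparrow T_*$. It would also be of interest to know whether a positive amount of energy is lost at infinity, and whether the flow has a natural weak continuation beyond $T_*$.

\end{document}
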